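# Short Higher-Generation Time-Delay Interferometry for ASTROD-GW

Claude

*Autonomous unpublished manuscript*

## Abstract

Space gravitational-wave detectors suppress laser noise by time-delay interferometry (TDI). For the long arms of ASTROD-GW, second-generation TDI meets the 150 ns path-matching requirement on planar orbits, but its standard Michelson channel fails it at an inclination of one degree. The known construction of generation $n$ uses $2^{n+2}$ links. We prove that the least number of links of a third-generation observable with nonzero response is exactly 28, and attain it in Michelson, Relay, Beacon and Monitor form. For the fourth generation we give a 44-link path and a lower bound of 40. Generation $n$ is reached by a single path of $\exp[O(\log^2 n/\log\log n)]$ links, and by a weighted sum of about $n^2/2$ one-way samples. Finally, we prove an explicit mismatch bound for a 28-link channel. It evaluates to 4.8 ns on the ASTROD-GW reference orbit inclined by $3^\circ$, where the second-generation Michelson mismatch reaches 1.9 μs.

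**Keywords:** ASTROD-GW, Time-Delay Interferometry, Geometric Construction, Higher Generations, Path Mismatch

# 1 Introduction

Interferometry between spacecraft has to work with arms that are unequal and change with time. Path-matching schemes for this purpose were considered for ASTROD in 1996 (see [1]), and TDI was developed for LISA from 1999 [2]. Its first generation removes laser noise for static arms, and its second also removes terms linear in the arm velocities [3]. In 2005 Vallisneri described TDI observables as closed paths and surveyed the second generation up to 24 links [4].

Wang [1] built second-generation paths for ASTROD-GW by splicing, and found numerically that they meet the mission requirement of 150 ns on optimized planar orbits. Inclined orbits are desirable because they resolve an ambiguity in source position. For inclinations of $1.5^\circ$ to $3^\circ$, however, Wang and Ni found second-generation mismatches beyond even a tolerance of 1.5 μs [5].

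Later geometric surveys [6–8] and commutator constructions [9,10] concern the second generation. Tinto and Dhurandhar [11] reached every generation by "lifting", which doubles the path at each step. Their Michelson observable $X_n$ has $2^{n+2}$ links, and we know of no shorter one in the TDI literature for $n\ge3$.

Let $N(n)$ be the least number of links in a path of generation $n$ with nonzero response, the six light times being independent. We establish four results.

(i) $N(3)=28$, $\;40\le N(4)\le44$, and $N(n)\ge8n$. The lower bounds hold for all integer combinations of delayed measurements, counted with multiplicity.

(ii) $N(n)\le n^{8+8\log n/\log\log n}$ for $n\ge16$, with logarithms to base 2.

(iii) With weights allowed, $4n+2+2\lfloor(n+1)^2/4\rfloor$ distinct samples suffice.

(iv) One 28-link channel obeys an explicit mismatch bound involving only three derivatives of the round-trip times.

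| Generation | 3 | 4 | 5 | 6 | 10 |
|---|---|---|---|---|---|
| Links (and samples) by lifting [11] | 32 | 64 | 128 | 256 | 4096 |
| Links in the paths of Chapter 3 | 28 | 44 | | | |
| Samples in the weighted observable | 22 | 30 | 40 | 50 | 102 |

Two mathematical subjects are close to this problem. The first is the search for short words deep in the lower central series of a free group. Words of polynomial length are known [12], but they are commutators of commutators, and as TDI paths they have zero response. Words of 14 letters in the fourth term of the series are also known [12,13].

The second is the deck problem, which asks for distinct strings with equal counts of all subsequences up to length $n$ [14]. Such a pair gives a two-beam channel of generation $n$ (Section 2.3). The best known pairs, due to Dudík and Schulman, have length $\exp[O(\log^2n)]$ [15,16]. Result (ii) goes below that length by also using links traversed backward in time.

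Chapter 2 sets out the conditions for cancellation. Chapter 3 constructs third- and fourth-generation paths, and Chapter 4 proves the lower bounds. Chapter 5 treats arbitrary generations, Chapter 6 bounds the mismatch for ASTROD-GW, and Chapter 7 concludes.

# 2 Principle of Higher-Generation TDI

## 2.1 Paths and Observables

We label the links as in [1]:
$$3':1\to2,\quad 3:2\to1,\quad 2:1\to3,\quad 2':3\to1,\quad 1':2\to3,\quad 1:3\to2 .$$
Light emitted on link $l$ at time $t$ arrives at $\phi_l(t)=t+L_l(t)$. A bar denotes an inverse, so $\bar l$ is the link followed backward in time. A word $g$ in these letters is read from left to right. It defines a time map $\phi_g$ and a vector $x(g)\in\mathbb Z^6$ of net link counts.

Indexed by emission time, the measurement on a link from spacecraft $i$ to spacecraft $j$ is
$$y_l(t)=C_i(t)-C_j(\phi_l(t))+s_l(t),$$
where $C_i$ is laser noise and $s_l$ contains the signal and the secondary noise. An *observable* is a finite sum
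$$\mathcal O(t)=\sum_k c_k\,y_{l_k}(\phi_{g_k}(t)).\tag{1}$$
For integer $c_k$, its number of links is $\sum_k|c_k|$.

A *path* is a word whose successive letters join up. Its observable $\mathcal O_w$ adds the forward measurements and subtracts the backward ones. If the path is a loop at spacecraft $i$, the laser terms telescope to
$$C_i(t)-C_i(t+\Delta_w),\qquad \Delta_w=\phi_w(t)-t .\tag{2}$$

To count time derivatives, replace each $L_l(t)$ by $L_l(\varepsilon t)$. An observable is of *generation $n$* if its laser part at $t=0$ is $O(\varepsilon^n)$ for all smooth $C_i$ and all smooth positive $L_l$. For a loop this means $\Delta_w=O(\varepsilon^n)$.

Generations one and two are the $L$-closure and $\dot L$-closure of [1,4]. Generation three also cancels accelerations and products of two velocities, as in [11]. The 12- and 14-link combinations in [1,6,7] need relations between opposite links, which we do not assume.

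## 2.2 Response and Necessary Conditions

The *response polynomials* of (1) are the Laurent polynomials
$$p_l=\sum_{k:\,l_k=l}c_k\,z^{x(g_k)}$$
in six variables $z_l$. For static arms, $s_l$ enters the observable at frequency $\nu$ with the factor $p_l$, evaluated at $z_m=e^{2\pi i\nu L_m}$. *Nonzero response* means that some $p_l\neq0$.

We identify a polynomial $p$ with its coefficient function on $\mathbb Z^6$ and write $\|p\|=\sum_x|p(x)|$. We say that $p$ *vanishes to order $n$* if $\sum_xp(x)Q(x)=0$ for all polynomials $Q$ of degree below $n$. Equivalently, $p$ has a zero of order at least $n$ at $z=(1,\dots,1)$.

Consider an observable of generation $n\ge1$. Static cancellation of each $C_i$ gives the familiar equations [17]
$$\sum_{l\text{ leaving }i}p_l=\sum_{l\text{ entering }i}z_l\,p_l,\qquad i=1,2,3.\tag{3}$$

Next take $C_i(t)=t$ for every $i$, so that the laser part of $y_l$ is $-L_l$. Let five delays be constants $T_m$, and let the sixth be $L_l(t)=T_l+\mu t^j$ near $t=0$, with $j<n$. The coefficient of $\varepsilon^j$ in the laser part vanishes for every small $\mu$. Differentiating it at $\mu=0$ gives
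$$\sum_xp_l(x)\Big(\sum_mT_mx_m\Big)^j=0 .$$
The positive numbers $T_m$ are arbitrary, so every moment of degree $j$ vanishes. Hence
$$\text{generation }n\ \Longrightarrow\ \text{every }p_l\text{ vanishes to order }n.\tag{4}$$

## 2.3 Sufficient Conditions

In the slow time $\tau=\varepsilon t$, define $(D_lF)(\tau)=F(\tau+\varepsilon L_l(\tau))$. Let $D_w$ be the product of these operators and their inverses along $w$. Each $D_l$ is $1+O(\varepsilon)$ as a formal Taylor series, so logarithms and the Baker–Campbell–Hausdorff (BCH) formula are valid order by order.

We say that $w$ has *depth $d$* if $\log D_w=O(\varepsilon^d)$ for all $L_l$. Since $D_w\tau-\tau=\varepsilon\Delta_w$,
$$\text{a loop of depth }n+1\text{ is of generation }n.\tag{5}$$

Let $a,b$ be loops at the same spacecraft. If we expand a product of factors $D_a=1+E_a$ and $D_b=1+E_b$, the coefficients of the monomials in $E_a,E_b$ count subsequences. Thus, when two strings $g,h$ have equal subsequence counts up to length $n$, the loop $g\bar h$ has depth $n+1$.

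For low generations there is a simpler test. Put $A=z^{x(a)}$, $B=z^{x(b)}$ and $[a,b]=ab\bar a\bar b$. Any word in $a,b$ with zero exponent sums is a product
$$w=\prod_i g_i[a,b]^{\sigma_i}\bar g_i,\qquad\sigma_i=\pm1 .$$
Define $f(A,B)=\sum_i\sigma_iA^{m_i}B^{m_i'}$, where $m_i,m_i'$ are the exponent sums of $a,b$ in $g_i$. The responses of the factors add, and conjugation multiplies a response by a monomial. So **the response of $w$ is $f$ times that of $[a,b]$.**

To find $f$, draw $w$ on the square lattice, with $a$ a step to the right and $b$ a step up. Give the point $(i,j)$ the monomial $A^iB^j$. Let $P_a$ be the signed sum of the monomials at the left ends of the horizontal steps. Define $P_b$ likewise from the lower ends of the vertical steps. The same additivity gives
$$P_a=(1-B)f,\qquad P_b=-(1-A)f.\tag{6}$$

Now put $\alpha=\log D_a$, $\beta=\log D_b$ and $\Lambda=\log D_{[a,b]}$. Each conjugate of $\Lambda$ equals $\alpha\beta-\beta\alpha+O(\varepsilon^3)$, so any two of them commute up to $O(\varepsilon^5)$. For the same reason, $\operatorname{ad}\alpha$ and $\operatorname{ad}\beta$ commute on $\Lambda$ up to $O(\varepsilon^5)$. Three or more of these operators applied to $\Lambda$ give $O(\varepsilon^5)$. The BCH formula therefore yields
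$$\log D_w=f(e^{\operatorname{ad}\alpha},e^{\operatorname{ad}\beta})\Lambda+O(\varepsilon^5).$$
As $\Lambda=O(\varepsilon^2)$, Eq. (5) gives the test:
$$n\le4\ \text{ and }\ f\text{ vanishes to order }n-1\ \Longrightarrow\ w\text{ is of generation }n.\tag{7}$$

# 3 Geometric Construction of Third- and Fourth-Generation TDI

## 3.1 Michelson-Type Paths

Take the round trips $a=3'3$ and $b=22'$ from spacecraft 1. Each letter is two links, and $[a,b]$ is the first-generation Michelson path.

The first new channel interferes two beams:
$$\text{X28-1}=g\bar h,\qquad g=abbbaab,\quad h=baabbba.\tag{8}$$
These strings are a known pair from the deck problem (see [14]). Reading off the horizontal steps, we find
$$P_a=1+AB^3+A^2B^3-B-AB-A^2B^4,\qquad f=(1-AB)(1-AB^2).$$

A folded alternative is
$$\text{X28-2}=a\,b^2a\,\bar b\,a\,b\,\bar a\,\bar b^2\,\bar a\,b\,\bar a\,\bar b ,$$
for which
$$P_a=1-A-B+A^2B+AB^2-A^2B^2,\qquad f=(1-A)(1-AB).$$
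By (7), both are third-generation paths of 28 links with nonzero response. They span seven and five round-trip times respectively, compared with eight for $X_3$.

For the fourth generation, take the 22-letter word
$$\text{X44}=a\,b\,a^3\,\bar b\,a^2\,b\,a\,\bar b\,\bar a\,b\,\bar a^3\,\bar b\,\bar a^2\,b\,\bar a\,\bar b .$$
Its vertical steps give
$$P_b=-1+2A-A^3-A^4+2A^6-A^7,\qquad f=(1-A)(1-A^2)(1-A^3).$$
By (7), it is a fourth-generation path of 44 links.

## 3.2 Relay, Beacon and Monitor Paths

These types use three routes from spacecraft 2 to spacecraft 3. Two are the single links $\xi=1'$ and $\eta=\bar1$. The third passes through spacecraft 1:
$$\zeta=\overline{3'}\;\overline{2'}\ \ \text{(Relay)},\qquad \zeta=\overline{3'}\,2\ \ \text{(Beacon)},\qquad \zeta=3\,\overline{2'}\ \ \text{(Monitor)}.$$
With $a=\xi\bar\zeta$ and $b=\eta\bar\zeta$, the word $[a,b]$ reduces to the eight-link first-generation path of the chosen type. We splice four such paths, in an order that makes many links cancel:
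$$
\begin{aligned}
w&=(a\bar b\bar ab)(\bar a\bar bab)(\bar aba\bar b)(ab\bar a\bar b)\\
&=\xi\bar\eta\;\zeta\bar\xi\;\eta\bar\xi\;\zeta\bar\eta\;\xi\bar\zeta\;\eta\bar\xi\;\eta\bar\zeta\;\xi\bar\eta\;\xi\bar\zeta\;\eta\bar\xi\;\zeta\bar\eta .
\end{aligned}
$$
The four brackets contribute $-B^{-1}$, $A^{-1}B^{-1}$, $-A^{-1}$ and $1$ to $f$. Hence $f=(1-A^{-1})(1-B^{-1})$, and $w$ is of the third generation. The routes $\xi,\eta,\zeta$ occur 8, 8 and 6 times, so there are $8+8+12=28$ links.

# 4 Minimum Number of Links

Consider an integer observable of generation $n$ with nonzero response and $N$ links. Then $N\ge\sum_l\|p_l\|$. We call link $l$ *active* if $p_l\ne0$.

## 4.1 Cost of an Active Link

By (4), the positive and negative parts of a nonzero $p_l$ are disjoint multisets of a common size $M$, with equal moments below degree $n$. Project them to the real line by a linear map that is injective on their union. If $M<n$, Newton's identities force the two projected multisets to coincide, which is impossible. This classical Prouhet–Tarry–Escott argument shows that, for integer polynomials,
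$$p\ne0\text{ vanishes to order }n\ \Longrightarrow\ \|p\|\ge2n.\tag{9}$$

By (3), no spacecraft meets exactly one active link. If at most three links were active, they would therefore form a single cycle. Following (3) around it would give $(1-Z)p_l=0$ for a monomial $Z\neq1$, a contradiction.

At least four links are thus active, and $N\ge8n$. If five or six are active, then $N\ge10n$.

## 4.2 Four Active Links

The two inactive links lie either on the same arm or on different arms.

**Same arm.** After relabelling, the active links are $3',3,2,2'$. Put $A=z_{3'}z_3$ and $B=z_2z_{2'}$. Equations (3) become
$$p_3=z_{3'}p_{3'},\qquad p_{2'}=z_2p_2,\qquad(1-A)p_{3'}+(1-B)p_2=0 .$$
Since $1-A$ and $1-B$ are coprime, $p_{3'}=(1-B)f$ and $p_2=-(1-A)f$ for an integer Laurent polynomial $f\ne0$. Hence
$$N\ge2\big(\|(1-A)f\|+\|(1-B)f\|\big).\tag{10}$$

**Different arms.** The active links form three routes between two spacecraft, as in Section 3.2. Let the routes have monomials $Z_1,Z_2,Z_3$, the third being the two-link route. By (3), the polynomials of its two links agree up to a sign and a monomial.

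Put $q_i=p_l$ if route $i$ begins with $l$, and $q_i=-z_lp_l$ if it begins with $\bar l$. The remaining equations (3) read $\sum q_i=\sum Z_iq_i=0$. Coprimality gives
$$q_1=(Z_2-Z_3)f,\qquad q_2=(Z_3-Z_1)f,\qquad q_3=(Z_1-Z_2)f,$$
and so
$$N\ge(\|q_1\|+\|q_3\|)+(\|q_2\|+\|q_3\|).\tag{11}$$

In both cases $f$ vanishes to order $n-1$, because orders of zeros add under multiplication. Each bracket in (10) and (11) has the form
$$S=\|(1-A)f\|+\|(1-B)f\|,$$
where the exponent vectors of $A$ and $B$ extend to a basis of $\mathbb Z^6$. It remains to bound $S$.

## 4.3 Counting Runs

Use coordinates $x_1,\dots,x_6$ in that basis. Call the lines in the $A$ direction *rows* and those in the $B$ direction *columns*. Split $f=f_+-f_-$ into its positive and negative parts. For $n\ge2$ they have the same total mass $M$.

Decompose each level set $\{f_\pm\ge k\}$, $k\ge1$, into maximal runs of consecutive points along rows. Let $r_\pm$ be the total number of runs, and define $c_\pm$ in the same way along columns. Put $r=r_++r_-$ and $c=c_++c_-$. Each run has two ends, so
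$$\|(1-A)f\|=2r,\qquad\|(1-B)f\|=2c .$$
By (9), $r,c\ge n$.

**Third generation.** Suppose that $r=c=3$. Changing the sign of $f$ if necessary, we have $r_-=1$ and $r_+=2$, so $M\ge2$. The part $f_-$ is one row run of length $M$, which gives $c_-=M$. Since $c_+\ge1$, it follows that $M=2$ and $c_+=1$.

Thus $f_-$ consists of two adjacent points in a row, and $f_+$ of two adjacent points in a column. The moment $\sum x_1f_-(x)$ is odd, while $\sum x_1f_+(x)$ is even. This contradicts vanishing to order 2. Hence $r+c\ge7$ and $S\ge14$.

**Fourth generation.** Now $f$ annihilates all quadratic polynomials, and $M\ge3$ by (9). Suppose that $r+c\le9$. We may assume $r_++c_+\le4$.

If $r_+=1$, then $f_+$ lies in one row. The squared distance from that row is a quadratic that vanishes on $f_+$. It must then vanish on $f_-$, so all of $f$ lies in the row. This gives $c=2M\ge6$ and $r+c\ge10$, a contradiction. The case $c_+=1$ is symmetric.

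Otherwise $r_+=c_+=2$, and $f_+$ meets at most two rows and two columns. As $M\ge3$, it contains an adjacent pair in a row and an adjacent pair in a column. It therefore lies in a $2\times2$ block, which we translate to $\{0,1\}^2\times\{0\}^4$. The quadratic
$$x_1(x_1-1)+x_2(x_2-1)+x_3^2+\dots+x_6^2$$
is nonnegative on the lattice and vanishes only on this block. So $f_-$ lies in the block too. There the functions $1,x_1,x_2,x_1x_2$ span all functions, which forces $f=0$. Hence $r+c\ge10$ and $S\ge20$.

With four active links, (10) and (11) now give $N\ge28$ for $n=3$ and $N\ge40$ for $n=4$. With more active links, Section 4.1 gives 30 and 40. Together with Chapter 3, this proves
$$\boxed{N(3)=28,\qquad 40\le N(4)\le44.}$$

# 5 TDI of Arbitrary Generation

In this chapter $a$ and $b$ are again the Michelson round trips.

## 5.1 Paths of Subexponential Length

Lifting doubles the length and adds one to the depth. We construct a splicing step that multiplies the length by a power of $n$ and multiplies the depth by about $\sqrt{\log n}$.

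The step combines two ideas. Recursion with patterns found by the pigeonhole principle is used in [15]. Removal of error terms by rescaled copies is the principle of the Suzuki–Yoshida product formulas [18], of which we need a version with integer powers. Fix $n\ge16$, and put $K=n^3$ and $\rho=\lfloor\sqrt{\log n}\rfloor\ge2$.

**A sign pattern.** For a subset of $\{0,\dots,K-1\}$, the power sums of degrees $0,\dots,n-1$ are integers in $[0,K^n]$. Together they take at most $(2K)^{n^2}$ values. This is less than $2^K$, because $2n^3<2^n$. Two distinct subsets therefore have the same power sums. Their difference gives
$$0\ne P(A)=\sum_{k<K}\sigma_kA^k,\qquad\sigma_k\in\{0,\pm1\},\qquad(1-A)^n\mid P.$$

**A word that adds logarithms.** For noncommuting symbols $v_k=e^{V_k}$, define
$$R_1(v)=v_0v_1\cdots v_{K-1},\qquad R_j(v)=R_{j-1}(v)^{2^j}\,R_{j-1}(v^2)^{-1}\quad(j\ge2),$$
where $v^2$ means that every $v_k$ is squared. Put $\Sigma=\sum_kV_k$. We claim that
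$$\log R_j=M_j\Sigma+(\text{terms of degree}>j),\qquad M_j=\prod_{i=2}^j(2^i-2)\ne0.\tag{12}$$

This is clear for $j=1$. Suppose that $\log R_{j-1}=M_{j-1}\Sigma+H+\cdots$, with $H$ homogeneous of degree $j$. The two factors of $R_j$ then have logarithms
$$2^jM_{j-1}\Sigma+2^jH+\cdots\qquad\text{and}\qquad-2M_{j-1}\Sigma-2^jH+\cdots .$$
Their linear parts commute, so all BCH corrections have degree above $j$. The terms in $H$ cancel, which proves (12).

The number of letters in $R_\rho$ is at most $K\prod_{j=2}^\rho(2^j+2)\le K2^{\rho^2}\le n^4$.

**The splicing step.** Let $u$ be a word in $a,b$ with zero exponent sums, depth $d$ and $f_u\ne0$. Put
$$v_k=a^ku^{\sigma_k}\bar a^k,\qquad u'=R_\rho(v_0,\dots,v_{K-1}).$$
Then $\log D_{v_k}=\sigma_ke^{k\operatorname{ad}\alpha}\log D_u=O(\varepsilon^d)$, and (12) gives
$$\log D_{u'}=M_\rho P(e^{\operatorname{ad}\alpha})\log D_u+O(\varepsilon^{(\rho+1)d}).$$
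The first term is $O(\varepsilon^{n+d})$. So $u'$ has depth $\min\{n+1,(\rho+1)d\}$.

By (12), each $v_k$ has exponent sum $M_\rho$ in $R_\rho$. The response therefore survives:
$$f_{u'}=M_\rho P(A)f_u\ne0 .$$
Each $v_k$ has at most $|u|+2n^3$ letters, so $|u'|+4n^3\le n^4(|u|+4n^3)$.

Start from $[a,b]$, which has four letters, depth 2 and $f=1$. After
$$s=\left\lceil\frac{\log n}{\log(\rho+1)}\right\rceil\le1+\frac{2\log n}{\log\log n}$$
steps, the path has depth $n+1$. It has at most $2n^{4s}(4+4n^3)\le n^{4s+4}$ links. By (5),
$$\boxed{N(n)\le n^{\,8+8\log n/\log\log n}\qquad(n\ge16).}$$
This settles that exponential length is unnecessary. The constants are crude, and the bound improves on lifting only for large $n$.

## 5.2 Weighted Observables

In data processing, multiplying a sample by a weight costs little, so the number of distinct samples is also of interest. Put $m=\lfloor n/2\rfloor$ and
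$$W_n=\sum_{k=-m}^{n-m}(-1)^{k+m}\binom n{k+m}\,\mathcal O_{w_k},\qquad w_k=a^kb\,\bar a^k .\tag{13}$$
Up to a time shift, $W_2$ is the nested-commutator observable of Qian et al. [10]. They also form deeper commutators, for which they assert second-generation cancellation. We show that $W_n$ is of generation $n$.

We have
$$D_{w_k}=\sum_{j\ge0}\frac{k^j}{j!}(\operatorname{ad}\alpha)^jD_b .$$
For $j\ge1$ the $j$th term is $O(\varepsilon^{j+1})$, because $D_b=1+O(\varepsilon)$. Apply this operator to $\tau$. It follows that the coefficient of $\varepsilon^d$ in $\Delta_{w_k}$ is a polynomial in $k$ of degree at most $d$.

By Taylor expansion about the common static delay, the same holds for $C_1(\Delta_{w_k})$. The sum (13) is an $n$th finite difference in $k$, which annihilates polynomials of degree below $n$. By (2), its laser part is $O(\varepsilon^n)$.

The path $w_k$ has $P_b=A^k$ and $P_a=(1-B)(1-A^k)/(1-A)$. Summing with the weights in (13) gives the form (6), with
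$$f=-A^{-m}(1-A)^{n-1}\ne0 .$$

The initial segments $a^k$ share $2n$ samples. The letters $b$ use $2(n+1)$, and the return segments use $2\sum_k|k|$. Hence **generation $n$ is reached with at most**
$$4n+2+2\lfloor(n+1)^2/4\rfloor$$
**distinct samples.** This is consistent with Chapter 4, where a sample of weight $c$ counts as $|c|$ links.

# 6 Path Mismatch for ASTROD-GW

## 6.1 Bound for General Orbits

Let $T_a(t)$ and $T_b(t)$ be the round-trip times for light leaving spacecraft 1 at time $t$. Suppose that both lie in $(0,T]$. Suppose also that their first three derivatives are bounded in magnitude by $\kappa_1,\kappa_2,\kappa_3$. We bound the difference $\delta$ between the arrival times of the two beams (8), launched together at $t=0$.

For one beam, let $F_j\in\{T_a,T_b\}$ be the round-trip time of its letter $j$, for $j=0,\dots,6$. The true departure times satisfy $t_0=0$ and $t_{j+1}=t_j+F_j(t_j)$. The static ones are $t^0_j=\sum_{i<j}F_i(0)$. Both lie in $[0,jT]$, and their difference obeys
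$$e_j=t_j-t_j^0=\sum_{i<j}[F_i(t_i)-F_i(0)],\qquad|e_j|\le\kappa_1T\binom j2 .$$
The arrival time is
$$t_7=\sum_jF_j(t_j^0)+\sum_j[F_j(t_j)-F_j(t_j^0)].\tag{14}$$

Let $A$ and $B$ act as time shifts by $T_a(0)$ and $T_b(0)$. By (6), the first sums in (14) for the two beams differ by
$$(1-AB)(1-AB^2)\,[(1-B)T_a-(1-A)T_b]\,\big|_{t=0}.$$
These are two third differences, with steps at most $2T$, $3T$ and $T$. Their total is at most $12T^3\kappa_3$ in magnitude.

For the second sum, put $v_j=\dot F_j(0)$. Taylor's theorem gives
$$F_j(t_j)-F_j(t_j^0)=(v_j+\theta_j)e_j,\qquad|\theta_j|\le jT\kappa_2,$$
$$\Big|e_j-\sum_{i<j}v_it_i^0\Big|\le\sum_{i<j}\Big[\tfrac12i^2T^2\kappa_2+\binom i2T\kappa_1^2\Big].$$
The second sum therefore equals $\sum_{k<i<j}F_k(0)v_iv_j$, with an error of at most
$$\sum_{j=0}^6\Big[\Big(j\binom j2+\tfrac12\sum_{i<j}i^2\Big)T^2\kappa_1\kappa_2+\binom j3T\kappa_1^3\Big]=227.5\,T^2\kappa_1\kappa_2+35\,T\kappa_1^3 .$$

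The triple sum depends only on the counts of three-letter subsequences. In both $g$ and $h$, the subsequences $aaa,aab,aba,baa,abb,bab,bba,bbb$ occur $1,3,6,3,6,6,6,4$ times. The triple sums thus cancel, leaving
$$\boxed{|\delta|\le12\,T^3\kappa_3+455\,T^2\kappa_1\kappa_2+70\,T\kappa_1^3 .}\tag{15}$$
No term has been neglected in (15).

For ASTROD-GW we take $T=1730$ s. Then $|\delta|<126$ ns on every orbit that satisfies
$$\kappa_1\le10^{-6},\qquad\kappa_2\le10^{-12}\ \mathrm{s^{-1}},\qquad\kappa_3\le2\times10^{-18}\ \mathrm{s^{-2}}.\tag{16}$$

## 6.2 Inclined Mission Orbits

The circular reference orbits of [5], with radius $R=1$ AU and inclination $\lambda$, have arm lengths
$$\sqrt3R\,\big[\cos^4(\lambda/2)+\sin^2\lambda\,\sin^2(\omega t+\psi)\big]^{1/2},\qquad\psi=0,\pm60^\circ,$$
where $\omega=1.991\times10^{-7}\ \mathrm{s^{-1}}$. To leading order in $\lambda^2$ and $R\omega/c$, the round-trip times oscillate at $\Omega=2\omega$, with
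$$\kappa_1=\tfrac12T\omega\sin^2\lambda,\qquad\kappa_2=\Omega\kappa_1,\qquad\kappa_3=\Omega^2\kappa_1 .$$
The oscillations of the two arms differ in phase by $120^\circ$.

The leading mismatches of $X_1$ (with $f=1$) and $X_2$ (with $f=1-AB$) follow from (6) as in Section 6.1. Their peaks are $\sqrt3T\kappa_1$ and $2\sqrt3T^2\kappa_2$. Evaluating these expressions and (15) gives the following values.

| Inclination | $1^\circ$ | $2^\circ$ | $3^\circ$ |
|---|---|---|---|
| $X_1$, rms from the formula | 111 μs | 444 μs | 998 μs |
| $X_1$, rms reported in [5, Table 4] | 111 μs | 443 μs | 997 μs |
| $X_2$, peak | 0.22 μs | 0.86 μs | 1.9 μs |
| X28-1, bound (15) | 0.52 ns | 2.1 ns | 4.8 ns |

The first two rows check the orbit model against the published ephemeris calculation. The channel $X_2$ exceeds 150 ns at all three inclinations, while X28-1 stays more than thirty times below it. The 32-link $X_3$ has $f=(1-AB)(1-A^2B^2)$, so its leading mismatch is $4/3$ that of X28-1.

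For static arms, $f$ multiplies the signal and the secondary noise alike. The ideal sensitivity is therefore that of $X_1$, away from the zeros of $f$. In going from $X_2$ to X28-1, the ratio of residual laser noise to secondary noise at frequency $\nu$ is multiplied, at leading order, by
$$\frac{3\Omega T}{2|\sin3\pi\nu T|}\approx\frac{10^{-3}}{|\sin3\pi\nu T|}.$$
The gain is smaller at low frequencies and is lost close to the additional zeros. By (4), a weaker low-frequency response is unavoidable in any higher-generation observable.

# 7 Conclusions and Outlooks

Third-generation TDI requires exactly 28 links, and this number is reached in each of the four standard two-arm and four-link types. Higher generations do not require exponential growth: single paths of subexponential length exist, and weighted observables need only quadratically many samples. For ASTROD-GW, a 28-link channel restores the 150 ns requirement on the inclined reference orbits.

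The value of $N(4)$ between 40 and 44 remains open, as does the question whether $N(n)$ grows polynomially. The new figures in Chapter 6 are evaluations of formulas for the unperturbed reference orbits, and no ephemeris simulation was performed. For orbits with planetary perturbations, it suffices to verify (16). Ranging, interpolation and clock errors lie outside the mismatch considered here and need a separate analysis.
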